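# The real first integrals of the minimum-time Kepler problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orieux, Caillau, Combot and Féjoz proved that the planar minimum-time Kepler problem is not Liouville integrable by functions meromorphic on the complexified phase space. They asked whether this remains true for real first integrals. We prove that it does, and we determine all the integrals. In the plane and in space, every real-analytic or real-meromorphic first integral is a function of the Hamiltonian and of the momentum of the rotational symmetry. We also prove real non-integrability in every dimension $n\ge2$ for a class of forces that includes the circular restricted three-body problem. The obstruction comes from extremals along which the control switches twice.

## 1. Introduction

Consider time minimization for
$$\ddot q=g(q,\dot q)+\varepsilon u,\qquad q\in\mathbb R^n\setminus\{0\},\quad |u|\le 1,$$
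where $\varepsilon>0$. The Kepler problem is the case $g=-q/|q|^3$. Let $v=\dot q$, and let $\xi,\eta$ be the adjoint variables of $q,v$. Pontryagin's maximum principle gives the Hamiltonian
$$H=\xi\cdot v+\eta\cdot g(q,v)+\varepsilon|\eta| ,\tag{1}$$
which has $2n$ degrees of freedom. It is real-analytic on
$$\mathcal P=\{(q,v,\xi,\eta)\in\mathbb R^{4n}: q\neq0,\ \eta\neq 0\}.$$
Put $\mathcal P_\pm=\mathcal P\cap\{\pm H>0\}$. Normal extremals have $H>0$. In the Kepler case, rotational symmetry gives the first integral
$$J=q\wedge\xi+v\wedge\eta\in\Lambda^2\mathbb R^n .$$

A function on a real-analytic manifold is called *meromorphic* if it is locally a quotient of real-analytic functions. Nothing is assumed about the size of its complex domain, or about its behaviour as $q\to0$ or $\eta\to0$.

### Previous results

The best result we know is the following.

> **Theorem** (Orieux–Caillau–Combot–Féjoz [1]). For $n=2$, the minimum-time Kepler problem is not Liouville integrable by functions meromorphic on the complex manifold
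> $$\mathcal M=\{(q,v,\xi,\eta,r_1,r_2)\in\mathbb C^{4n}\times(\mathbb C^*)^2:\ r_1^2=q\cdot q,\ r_2^2=\eta\cdot\eta\}.$$

Its proof applies Morales–Ramis theory [2] along a non-real collision orbit. The authors point out that it does not exclude real integrals that fail to extend to $\mathcal M$, and they leave this as an open question. The theorem also does not exclude a third integral besides $H$ and $J$, and it does not treat the spatial problem.

### New results

**Theorem 1.** *Let $g=-q/|q|^3$, $n\in\{2,3\}$ and $\varepsilon>0$. Let $\mathcal U$ be $\mathcal P$, $\mathcal P_+$ or $\mathcal P_-$. Every meromorphic first integral $F$ on $\mathcal U$ has the form*
$$F=\Phi(H,J),$$
*where $\Phi$ is meromorphic on $H(\mathcal U)\times\Lambda^2\mathbb R^n$. If $F$ is real-analytic, so is $\Phi$.*

**Corollary.** *For $n\in\{2,3\}$, every meromorphic first integral defined on a single real level $\{H=h\}$, $h\neq0$, is a function of $J$. Every meromorphic first integral on $\mathcal M$ is functionally dependent on $H$ and $J$.*

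**Theorem 2.** *Let $n\ge2$, $\varepsilon>0$ and*
$$g=-q/|q|^3+g_0(q)+g_1(q)v,$$
*where the vector $g_0$ and the matrix $g_1$ are real-analytic on an open set $Q\ni0$, and $q$ ranges over $Q\setminus\{0\}$. Then neither $\mathcal P_+$ nor $\mathcal P_-$ carries $2n$ meromorphic first integrals in involution that are independent on a dense set.*

For $n=2$ and $g_0=g_1=0$, either theorem answers the question of [1] and implies the theorem of [1]. Theorem 2 also covers the planar and spatial minimum-time circular restricted three-body problem, for all masses and all thrust bounds. For this, use the rotating frame centred at a primary whose mass is normalized to $1$.

Analyticity cannot be replaced by smoothness in Theorem 1.

**Proposition 3.** *The minimum-time Kepler problem has $4n-1$ first integrals in $C^\infty(\mathcal P)$ that are independent on a nonempty open subset of $\mathcal P_+$.*

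We do not treat integrals defined only on $\{H=0\}$, and we do not decide $C^\infty$ Liouville integrability with independence on a dense set.

### Method

When $\eta$ passes through $0$, the thrust reverses. Agrachev and Biolo [3] described such switches and showed that the flow through them need not be Lipschitz. Caillau, Féjoz, Orieux and Roussarie [4] studied its logarithmic singularities, using a time rescaling of the kind used below.

We show that this singularity forces every real meromorphic integral to be invariant under a complex holonomy map. This holds even if the integral does not extend along the complex loop that defines the map. An extremal with two switches carries two such maps. Their derivatives have a common spectral invariant, which must Poisson-commute with every integral. We compute this invariant in the low-thrust limit and obtain enough independent constraints to prove Theorem 1.

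The use of monodromy and of lowest-order terms is due to Ziglin [5], as is the idea of deriving real non-integrability from monodromy [6].

**Conventions.** We put $\Omega=dq\wedge d\xi+dv\wedge d\eta$ and $\Omega(X_F,\cdot)=dF$. The dot product is extended bilinearly to complex vectors. Near a nonzero real vector, $\langle x\rangle=\sqrt{x\cdot x}$ is the branch extending the norm.

Besides the identity theorem, we use two standard facts. First, the points where a meromorphic function is not analytic are locally the zeros of its denominator in lowest terms. Second, a meromorphic function whose differential vanishes along the connected fibres of an analytic submersion descends to the image. In particular, meromorphic first integrals are invariant, as germs, under the real flow.

## 2. The holonomy of a switch

In Sections 2 and 3, $g(q,v)$ is any real-analytic force and $n\ge2$. We allow $\varepsilon=0$ unless stated otherwise. With $\rho=|\eta|$, Hamilton's equations are
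$$\dot q=v,\qquad \dot v=g+\varepsilon\eta/\rho,\qquad \dot\xi=-g_q^{T}\eta,\qquad \dot\eta=-\xi-g_v^{T}\eta. \tag{2}$$
The *switching set* is $Z=\{\eta=0,\ \xi\ne0\}$, with coordinates $w=(q,v,\xi)$. On $Z$ the Hamiltonian equals $h=\xi\cdot v$.

### 2.1. Extremals through a switch

Given $w=(q_0,v_0,\xi_0)\in Z$, substitute $\eta=t\zeta$ and $\rho=\pm t\langle\zeta\rangle$ in (2). This gives
$$q=q_0+\int_0^t v\,ds,\qquad v=v_0+\int_0^t\Big(g\pm\varepsilon\frac{\zeta}{\langle\zeta\rangle}\Big)ds,$$
$$\xi=\xi_0-\int_0^t s\,g_q^T\zeta\,ds,\qquad \zeta=-\frac1t\int_0^t(\xi+s\,g_v^T\zeta)\,ds .$$
Insert the third equation into the fourth. The right-hand side is then a contraction near the constant $(q_0,v_0,\xi_0,-\xi_0)$, in the space of bounded holomorphic functions on a small disc in $t$.

We obtain two solutions $\gamma^\pm(t,w)$ with $\gamma^\pm(0,w)=w$. They are holomorphic in $t$ near $0$, in $w$, in $\varepsilon$, and in any analytic parameters of $g$. For real data and small $\pm t>0$, the curve $\gamma^\pm$ is a real orbit in $\mathcal P$. We extend it by the real flow for as long as it stays in $\mathcal P$.

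Now write $w=(q,v,\xi)$, and let $\Pi$ be the orthogonal projection onto $\xi^\perp$. The variational equation along $\gamma^\pm(\cdot,w)$ has the form
$$\dot V=\Big(\pm\frac{\varepsilon}{|\xi|\,t}R+\text{holomorphic}\Big)V,\qquad R(\delta q,\delta v,\delta\xi,\delta\eta)=(0,\Pi\,\delta\eta,0,0).$$
Since $R^2=0$, the Frobenius method gives a fundamental matrix
$$U(t)\Big(I\pm\frac{\varepsilon}{|\xi|}R\log(\pm t)\Big),\qquad U \text{ holomorphic},\quad U(0)=I. \tag{3}$$

Let $E$ be the space of solutions for $\pm t>0$. We identify it with the tangent space to $\mathcal P$ at any point of the orbit. Define
$$\alpha:E\to\xi^\perp,\quad \alpha V=\lim_{t\to0}\Pi\,\delta\eta(t),\qquad\qquad j:\xi^\perp\to E,\quad jy=\partial_v\gamma^\pm(t,w)\,y .$$
Thus $jy=U(t)(0,y,0,0)$, the map $\alpha$ is onto, and $\alpha j=0$. By (3), the monodromy around $t=0$ is $I\pm2\pi i\,\varepsilon|\xi|^{-1}j\alpha$. Since $\Omega$ is constant on pairs of solutions, letting $t\to0$ gives
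$$\Omega(jy,V)=y\cdot\alpha V. \tag{4}$$

The $3n+1$ partial derivatives of $\gamma^\pm$ with respect to $(t,w)$ are holomorphic solutions of the variational equation. Their values at $t=0$ form a basis of $\{\Pi\,\delta\eta=0\}$. Hence $\gamma^\pm$ is an immersion, and the image of its differential is $\ker\alpha$.

Finally,
$$(\gamma^\pm)^*\Omega=dq\wedge d\xi+dt\wedge dh. \tag{5}$$
Indeed, the left side is closed and its contraction with $\partial_t$ is $dh$, so it is independent of $t$. Its restriction to $t=0$ is $dq\wedge d\xi$.

### 2.2. Invariance of real integrals

**Proposition 4.** *Let $\varepsilon>0$ and $z=\gamma^\pm(t_0,w_0)$ with $\pm t_0>0$. Let $W$ be a real neighbourhood of the compact arc from $w_0$ to $z$. There is a germ $M$ of holomorphic symplectic map at $z$ with the following properties.*

*(a) For $(t,w)$ near $(t_0,w_0)$, the point $\gamma^\pm(t,w)$ is fixed by $M$, and at that point*
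$$DM=I\pm 4\pi i\,\varepsilon|\xi|^{-1}j\alpha .$$

*(b) Every meromorphic first integral $F$ on $W\cap\mathcal P$ satisfies $F\circ M=F$ as a germ at $z$.*

*Proof.* Conjugating by the real flow, it suffices to treat one point $z_\pm=\gamma^\pm(t_\pm,w_0)$ with $|t_\pm|$ small. We choose it in Step 2. Let $M$ be the flow of (2) along the complex time loop $t_\pm e^{i\theta}$, $0\le\theta\le4\pi$. This map is symplectic. Property (a) follows from (3) and the single-valuedness of $\gamma^\pm$. It remains to prove (b).

**Step 1: regularization.** Treat $\rho$ as a variable, put $p=(\eta,\rho)$, and change time by $dt/ds=\rho/\langle\xi\rangle$. Using $\rho\dot\rho=\eta\cdot\dot\eta$, we obtain from (2) a system that is holomorphic near $(w_0,0)$:
$$w'=f_1(w,p),\qquad p'=B(w)p+f_2(w,p).$$
Here $f_1=O(|p|)$, $f_2=O(|p|^2)$, and
$$B(w)(\eta,\rho)=(\rho e,\ e\cdot\eta),\qquad e=-\xi/\langle\xi\rangle .$$
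The flow $\psi^s$ of this system preserves the cone $\rho^2=\eta\cdot\eta$. Since $B^3=B$, we have
$$e^{sB}=I+B\sinh s+B^2(\cosh s-1),\qquad \|e^{sB}\|\le C_0e^{|\operatorname{Re}s|},\qquad e^{2\pi iB}=I .$$

Put $\nu(s)=|p(0)|e^{|\operatorname{Re}s|}$. We claim that there are $\kappa_0,C>0$ such that every complex solution with $|w(0)-w_0|\le\kappa_0$ exists on the rectangle $\{|\operatorname{Im}s|\le7,\ \nu(s)\le\kappa_0\}$, and satisfies there
$$|w(s)-w(0)|\le C\nu(s),\qquad |p(s)-e^{sB(w(0))}p(0)|\le C\nu(s)^2. \tag{6}$$

To see this, integrate along the segment $[0,s]$. On it,
$$\int\nu(s')\,|ds'|\le8\nu(s),\qquad e^{|\operatorname{Re}(s-s')|}\nu(s')=\nu(s).$$
As long as $|p|\le2C_0\nu$, the equation for $w$ gives the first bound in (6). Variation of constants then gives the second. For small $\kappa_0$, the second bound implies $|p|\le\frac32C_0\nu$. So the estimates persist along the whole segment, which proves the claim.

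**Step 2: passage near the switch.** Fix a real unit vector $\omega_0\perp\xi_0$ and a sufficiently small $\kappa>0$. For complex $(w,\omega)$ near $(w_0,\omega_0)$, and for $\operatorname{Re}\ell>0$, $|\operatorname{Im}\ell|<7$, put
$$\iota_\ell(w,\omega)=\big(w,\ \kappa e^{-\ell}(\omega,\langle\omega\rangle)\big),\qquad \Psi^\pm_\ell=\psi^{\pm\ell}\circ\iota_\ell .$$
For each $\ell$, these maps are local biholomorphisms into the cone. We claim that there are real points $z_\pm=\gamma^\pm(t_\pm,w_0)$, with $\pm t_\pm>0$, such that
$$\Psi^\pm_\ell(w,\omega)\to z_\pm\quad\text{as }\operatorname{Re}\ell\to\infty,\ (w,\omega)\to(w_0,\omega_0), \tag{7}$$
uniformly in $\operatorname{Im}\ell$.

Take the plus sign. Along any sequence as in (7), consider the solutions $s\mapsto\psi^{\ell+s}\iota_\ell(w,\omega)$ on $[-\operatorname{Re}\ell,0]$. By (6) and the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a solution on $(-\infty,0]$ with
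$$w(s)=w_0+O(e^s),\qquad p(s)=\tfrac\kappa2e^s(e_0,1)+O(e^{2s}),\qquad e_0=-\xi_0/|\xi_0|. \tag{8}$$

At most one solution satisfies (8). For the difference of two such solutions, set
$$\Delta_1=\sup_{s\le s_1}e^{-s}|\Delta w|,\qquad \Delta_2=\sup_{s\le s_1}e^{-2s}|\Delta p| .$$
Both are finite. The difference of the terms $f_1$ is $O(|\Delta p|+e^s|\Delta w|)$. The difference of the terms $(B(w)-B(w_0))p+f_2$ is $O(e^s(|\Delta w|+|\Delta p|))$. Integrate from $-\infty$, using variation of constants with $B(w_0)$ for $p$. The boundary terms vanish, and we get
$$\Delta_1\le Ce^{s_1}(\Delta_1+\Delta_2),\qquad \Delta_2\le C(\Delta_1+e^{s_1}\Delta_2).$$
For $s_1$ sufficiently negative, this forces $\Delta_1=\Delta_2=0$.

Along $\gamma^+(\cdot,w_0)$, we have the holomorphic equation $dt/ds=t+O(t^2)$. A real-analytic coordinate $\tau=t+O(t^2)$ turns it into $d\tau/ds=\tau$. The solution given by $\tau=\kappa e^s/(2|\xi_0|)$ satisfies (8). Its value at $s=0$ is therefore the limit $z_+$ in (7).

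The minus sign is treated in the same way, with $s$ reversed. The vector $(e_0,1)$ becomes $(-e_0,1)$, and $d\tau/ds=-\tau$ along $\gamma^-$. This proves (7).

The coordinate $\tau$ also shows that $\psi^{\pm i\theta}z_\pm$, $0\le\theta\le4\pi$, follows $\gamma^\pm$ along a time loop winding twice around $0$. For nearby initial points, the path of physical time is close to this loop. Thus $\psi^{\pm4\pi i}$ and $M$ differ near $z_\pm$ only by a flow of $X_H$ for a small variable time. It therefore suffices to prove that $F\circ\psi^{\pm4\pi i}=F$ near $z_\pm$.

**Step 3: continuation in $\ell$.** Extend $F$ meromorphically to small complex balls around $z_+$ and $z_-$. By (7), for small $\delta>0$ the maps $\Psi^\pm$ send the convex domain
$$|(w,\omega)-(w_0,\omega_0)|<\delta,\qquad \operatorname{Re}\ell>1/\delta,\qquad|\operatorname{Im}\ell|<7$$
into these balls. For real $(w,\omega,\ell)$, the two image points are joined by a real orbit. Along it $p\neq0$, and by (6) it lies in $W\cap\mathcal P$ if $\kappa$ and $\delta$ are small. Hence
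$$F\circ\Psi^+_\ell=F\circ\Psi_\ell^- \tag{9}$$
for real parameters. After clearing denominators, the identity theorem gives (9) on the whole domain. This uses $F$ only in the two balls.

Now take $\ell$ real and large, and put $x_\ell=\iota_\ell(w_0,\omega_0)$. We have $\iota_{\ell\pm2\pi i}=\iota_\ell$. Also, (6) and $e^{2\pi iB}=I$ give
$$\psi^{\pm2\pi i}x_\ell=\iota_\ell(w',\omega'),\qquad (w',\omega')=(w_0,\omega_0)+O(e^{-\ell}).$$
For $x$ near $x_\ell$ in the cone, apply (9) first at $x$ with parameter $\ell+2\pi i$, and then at $\psi^{-2\pi i}x$ with parameter $\ell$:
$$F(\psi^{\ell+2\pi i}x)=F(\psi^{-\ell-2\pi i}x)=F(\psi^{\ell-2\pi i}x).$$
All these times lie in the rectangle of Step 1, so the group law applies. Thus $F\circ\psi^{4\pi i}=F$ near $\psi^{\ell-2\pi i}x_\ell$. By (7), this point tends to $z_+$, so the identity holds near $z_+$.

Likewise,
$$F(\psi^{-\ell-2\pi i}x)=F(\psi^{\ell+2\pi i}x)=F(\psi^{-\ell+2\pi i}x)$$
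gives the identity near $z_-$. ∎

At a point $\gamma^\pm(t,w)$ where $F$ is analytic, Proposition 4 gives $dF\circ DM=dF$. By (4) and the surjectivity of $\alpha$,
$$dF\circ j=0,\qquad \alpha X_F=0. \tag{10}$$

## 3. Arcs joining two switches

A *switching arc* is a curve $\gamma$ on $[0,T]$, with endpoints $w_1,w_2\in Z$, such that
$$\gamma(t)=\gamma^+(t,w_1)=\gamma^-(t-T,w_2)\in\mathcal P\qquad(0<t<T).$$
Its two ends give maps $\alpha_1,j_1$ and $\alpha_2,j_2$ for the same space $E$. Put
$$K=\alpha_2j_1:\xi_1^\perp\to\xi_2^\perp .$$
By (4), $y_2\cdot Ky_1=\Omega(j_2y_2,j_1y_1)$ and $\alpha_1j_2=-K^T$.

The *twists* of the arc are the $n-1$ eigenvalues of $K^TK/(|\xi_1||\xi_2|)$. The arc is *nondegenerate* if its twists are nonzero. It is *simple* if they are nonzero and distinct.

On $Z$, define
$$\operatorname{pr}(q,v,\xi)=(q,\xi,h),\qquad h=\xi\cdot v .$$
The fibres of this submersion are the affine spaces $v+\xi^\perp$.

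**Lemma 5.** *A nondegenerate switching arc belongs to a locally unique analytic family of switching arcs, parametrized by $o=\operatorname{pr}(w_1)$, by $\varepsilon$, and by any analytic parameters of $g$. The map $K$ is analytic along this family.*

*Proof.* Fix $t_*\in(0,T)$ and consider the equation
$$\gamma^+(t_*,w_1)=\gamma^-(t_*-T,w_2).$$
The $4n$ unknowns are $T$, $w_2$, and the position of $w_1$ in its fibre. The derivatives with respect to $(T,w_2)$ span $\ker\alpha_2$. The derivatives along the fibre span the image of $j_1$. These subspaces are complementary because $K$ is invertible, so the implicit function theorem applies. The formula $y_2\cdot Ky_1=\Omega(j_2y_2,j_1y_1)$, evaluated at $t_*$, shows that $K$ is analytic. ∎

Fix $\varepsilon>0$ and a nondegenerate arc. Near $z=\gamma(t_*)$, the arcs of its family fill a submanifold
$$Y=\{\gamma^+(t,w_1(o))\}$$
of dimension $2n+2$. The map $(\alpha_1,\alpha_2)$ is onto, since it sends $j_1y_1+j_2y_2$ to $(-K^Ty_2,Ky_1)$. It vanishes on $TY$, so counting dimensions gives
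$$TY=\ker\alpha_1\cap\ker\alpha_2. \tag{11}$$

Proposition 4 gives two germs $M_1,M_2$ at $z$, one from each end. Both fix $Y$ pointwise. At a point of $Y$,
$$(DM_1-I)(DM_2-I)=-\frac{16\pi^2\varepsilon^2}{|\xi_1||\xi_2|}\,j_1K^T\alpha_2. \tag{12}$$
The nonzero eigenvalues of (12) are $-16\pi^2\varepsilon^2$ times the twists of the arc through that point.

We use Ziglin's lemma [5] in the following form. *Given $k$ functionally independent meromorphic germs, there are $k$ polynomials in them whose lowest-order homogeneous terms are functionally independent rational functions.* The lowest-order term of a quotient is the quotient of the lowest-order Taylor terms.

**Lemma 6.** *Let $\varepsilon>0$.*

*(a) If the arc is nondegenerate, there are no $2n$ independent meromorphic germs at $z$ that are in involution and invariant under $M_1$ and $M_2$.*

*(b) Suppose the arc is simple. If a nonzero germ $G_1/G_2$, in lowest terms, is invariant under $M_1$ and $M_2$, then neither $G_1$ nor $G_2$ vanishes identically on $Y$.*

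*Proof.* (a) Suppose such germs exist. Ziglin's lemma gives $2n$ independent lowest-order terms, which are rational functions on $E\otimes\mathbb C$. They are in involution and invariant under $DM_1$ and $DM_2$. By iteration they are invariant under $I+c\,j_k\alpha_k$ for infinitely many $c$, hence for all $c$.

The vector fields $V\mapsto j_k\alpha_kV$ are therefore tangent to their common level sets, which are Lagrangian at generic points. It follows that
$$0=\Omega(j_2\alpha_2V,j_1\alpha_1V)=\alpha_2V\cdot K\alpha_1V\qquad\text{for all }V.$$
This is impossible, because $(\alpha_1,\alpha_2)$ is onto and $K\ne0$.

(b) Shrink $Y$ so that all its arcs are simple. Let $G$ be $G_1$ or $G_2$. By unique factorization, $G\circ M_k=u_kG$ for some units $u_k$.

Let $d$ be the least order of vanishing of $G$ at a point of $Y$. Let $G^0\neq0$ be the Taylor term of degree $d$ at a point where this order is attained. All derivatives of order less than $d$ vanish along $Y$. So, by (11), $G^0$ is a polynomial in $x=\alpha_1V$ and $y=\alpha_2V$.

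The polynomial $G^0$ is an eigenvector for the action of each $DM_k$. These maps are unipotent, so $G^0$ is invariant under them. As in (a), it is then invariant under all the maps $I+c\,j_k\alpha_k$. Choose orthonormal bases in which $K=\operatorname{diag}(s_1,\dots,s_{n-1})$. Then $G^0$ is annihilated by
$$D_1=\sum_k s_kx_k\partial_{y_k},\qquad D_2=\sum_k s_ky_k\partial_{x_k}.$$
Taking repeated brackets with $[D_1,D_2]=\sum s_k^2(x_k\partial_{x_k}-y_k\partial_{y_k})$, we see that it is annihilated by
$$\sum_k s_k^{2l+1}x_k\partial_{y_k}\quad\text{and}\quad\sum_k s_k^{2l+1}y_k\partial_{x_k}\qquad(l\ge0).$$
The $s_k^2$ are distinct and nonzero. By the Vandermonde determinant, each $x_k\partial_{y_k}$ and each $y_k\partial_{x_k}$ annihilates $G^0$. Hence $G^0$ is constant and $d=0$. ∎

## 4. Switching arcs of the Kepler problem

### 4.1. Zero thrust

Let $g=-q/|q|^3$ and $\varepsilon=0$. Then $(q,v)$ is a Kepler motion, and
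$$(\delta q,\delta v)=(-\eta,\xi)$$
solves its variational equation. The corresponding variations of the energy and of the angular momentum $L=q\wedge v$ are $H$ and $J$. Direct differentiation gives
$$\frac{d}{dt}(2q\cdot\xi-v\cdot\eta)=3H. \tag{13}$$
These facts are classical in primer vector theory; see [7, 8].

Identify a plane in $\mathbb R^n$ with $\mathbb C$, so that $\bar qv=q\cdot v+iL$. Consider an elliptic motion in this plane with semi-major axis $a$. Its eccentricity vector is $A=-iLv-q/|q|$, and its empty focus is $q_*=-2aA$. We have
$$|v|^2=\frac2{|q|}-\frac1a,\qquad |q|+A\cdot q=L^2,\qquad q_*-q=a\bar qv^2. \tag{14}$$
The last identity follows from $q_*-q=a(2iLv+|v|^2q)$. In particular, $|q_*-q|=a|q||v|^2=2a-|q|$.

Take the initial point $w_1\in Z$ given by
$$q_1=r,\qquad \xi_1=ime^{i\phi},\qquad v_1=(\sigma+ih/m)e^{i\phi},$$
where $r,m,\sigma>0$, $r\sigma^2<2$, $0<\phi<\pi/2$, and $h$ is near $0$. Then $H=h$. Varying $\sigma$ moves $w_1$ at unit speed in its fibre of $\operatorname{pr}$.

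**Lemma 7.** *There are analytic functions $\chi,\beta,\beta_\perp$ of $(r,m,\phi,\sigma,h)$, defined near $\{h=0\}$, with the following property. If $h\ne0$ and $\chi=6\pi Nh$ for an integer $N\ge0$, then $w_1$ is the initial point of a switching arc. Its twists are $\beta$ and, with multiplicity $n-2$, $\beta_\perp$.*

*At $h=0$, put $x=r/a\in(0,2)$, $S=\sin^2\phi$ and $P=4(1-S)+S(2-x)^2$. Then*
$$\chi=\frac{4m}{\sqrt{aS}},\qquad \beta=\frac{16a^4(2-x)^2\sqrt S}{(2-xS)\sqrt P},\qquad \frac{\beta_\perp}{\beta}=\frac{x^2(1-S)^2P}{S(2-x)^2(2-xS)^2}. \tag{15}$$

*Proof.* **The zeros of $\eta$.** Varying the second identity in (14) gives
$$(-iLv)\cdot\delta q=2LJ-\delta A\cdot q .$$
So $\eta$ is a multiple of $v$ exactly when $q$ lies in the set $\mathcal L=\{\delta A\cdot q=2LJ\}$.

At such a time, write $\eta=\Theta v$ and $\hat\xi=\xi+\Theta g$. Adding the time shift $\Theta(v,g)$ to our variation turns it into $(0,\hat\xi)$, without changing the variations of the Kepler integrals. Hence
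$$v\cdot\hat\xi=h,\qquad q\wedge\hat\xi=J,\qquad \delta A=-iJv-iL\hat\xi. \tag{16}$$
The last equation shows that $\hat\xi$ depends only on the point of the ellipse, not on the number of revolutions. Moreover, $2q\cdot\xi-v\cdot\eta=2q\cdot\hat\xi+\Theta/a$, so (13) gives
$$\Theta=a\,(3ht+2q_1\cdot\xi_1-2q\cdot\hat\xi). \tag{17}$$

If $h=0$, then $\hat\xi=ikv$ with $k$ real. In this case (14) and (16) give
$$J=k\,q\cdot v,\qquad q\cdot\hat\xi=-kL,\qquad a\,\delta A=-ik(q_*-q). \tag{18}$$
At $q_1$ we have $k=k_1=m/\sigma\neq0$. Thus $\mathcal L$ is the line through $q_1$ and $q_*$. It crosses the ellipse transversally at $q_1$ and at exactly one other point $q_2$. Put $d_l=|q_*-q_l|$ for $l=1,2$. By (18), the value of $k$ at $q_2$ is
$$k_2=-k_1d_1/d_2\neq0 .$$

For small $h$, the set $\mathcal L$ is therefore still a line meeting the ellipse in two points $q_1,q_2$. The point $q_2$, the velocity $v_2$ there, the value $\xi_2\neq0$ of $\hat\xi$ there, and the first passage time $t_2>0$ are analytic in the initial data. Define
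$$\chi=a^{-3/2}(2q_2\cdot\xi_2-2q_1\cdot\xi_1-3ht_2).$$
By (17), $\Theta=3aht$ at the passages through $q_1$. At the passages through $q_2$, which occur at the times $T_N=t_2+2\pi Na^{3/2}$,
$$\eta(T_N)=a^{5/2}(6\pi Nh-\chi)\,v_2. \tag{19}$$
If $h\neq0$ and $\chi=6\pi Nh$, the only zeros of $\eta$ are thus $0$ and $T_N$. This gives the switching arc.

**The map $K$.** Differentiate (19) with respect to $\sigma$ at a point where $\chi=6\pi Nh$. The term coming from the variation of $T_N$ is parallel to $\dot\eta(T_N)=-\xi_2$, so the projection $\Pi_2$ onto $\xi_2^\perp$ removes it. Hence
$$Ke^{i\phi}=-a^{5/2}(\partial_\sigma\chi)\,\Pi_2v_2 .$$
Denote the length of this vector by $K_\parallel$.

For directions $y$ orthogonal to the plane, write $q(t)=\lambda_1q_1+\lambda_2v_1$. The Lagrange coefficients $\lambda_1,\lambda_2$ depend only on $t$, $|q_1|$, $q_1\cdot v_1$ and $|v_1|^2$. We have
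$$-\eta=\delta\lambda_1\,q_1+\delta\lambda_2\,v_1+\lambda_2\xi_1 .$$
Moving $v_1$ in the direction $y$ does not change these scalar coefficients to first order. So $Ky=-\delta\lambda_2(T_N)\,y$. Now vary the identity $q_1\wedge q=\lambda_2L$ at time $T_N$, where $\delta q=0$. This gives
$$Ky=K_\perp y,\qquad K_\perp=J\,(q_1\wedge q_2)/L^2 .$$

The twists are therefore
$$\beta=\frac{K_\parallel^2}{|\xi_1||\xi_2|},\qquad \beta_\perp=\frac{K_\perp^2}{|\xi_1||\xi_2|}.$$
These expressions do not involve $N$, and they are analytic near $h=0$.

**The values at $h=0$.** Here
$$L=r\sigma\sqrt S,\qquad d_1=ar\sigma^2=a(2-x),\qquad L^2=xSd_1.$$
The two parts of a focal chord satisfy $1/d_1+1/d_2=2/L^2$. By (18),
$$\chi=\frac{2L(k_1-k_2)}{a^{3/2}}=\frac{4k_1d_1}{La^{3/2}}=\frac{4m}{\sqrt{aS}} .$$
Since $1/a=2/r-\sigma^2$, it follows that $\partial_\sigma\chi=-4m\sigma\sqrt{a/S}$.

The focal chord relation and (14) give, in turn,
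$$\frac{d_2}{d_1}=\frac{xS}{2-xS},\qquad |q_2|=\frac{aP}{2-xS},\qquad |v_2|=\sigma x\sqrt{S/P},\qquad |\xi_1||\xi_2|=\frac{m^2(2-xS)}{\sqrt{SP}} .$$
Also $J=mr\cos\phi$ and $q_2-q_1=(d_1+d_2)e^{2i\phi}$. Substituting,
$$K_\parallel=\frac{4ma^2(2-x)}{\sqrt P},\qquad K_\perp=\frac{4ma^2x(1-S)}{(2-xS)\sqrt S}.$$
This proves (15). ∎

### 4.2. Three independent twists

**Proposition 8.** *Let $g=-q/|q|^3$ and $n\ge2$, and fix a sign. For all sufficiently small $\varepsilon\ge0$, there are a nonempty open set*
$$O\subset\{(q,\xi,h):\pm h>0,\ q\wedge\xi\ne0\}$$
*and three analytic families of nondegenerate switching arcs, each parametrized by $\operatorname{pr}(w_1)\in O$, with the following properties.*

1. *The arcs are simple if $n\le3$.*
2. *Their largest twists $\beta_1,\beta_2,\beta_3$ are analytic on $O$ and invariant under infinitesimal rotations of $(q,\xi)$.*
3. *The differentials of $\beta_1,\beta_2,\beta_3$ with respect to $(q,\xi)$ are linearly independent.*

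*Proof.* First let $\varepsilon=0$. Since $\partial_\sigma\chi\ne0$ at $h=0$, we may use $\chi$ as a coordinate in place of $\sigma$. Write $d'$ for the differential in $(r,m,\phi)$ at fixed $(h,\chi)$.

Put $\mu=m^2/S$. At $h=0$, (15) gives $a=16\mu/\chi^2$ and $x=r\chi^2/(16\mu)$. It also gives $\log\beta=\log16+4\log a+\Lambda(x,S)$, where
$$\Lambda=2\log(2-x)-\log(2-xS)+\tfrac12\log S-\tfrac12\log P .$$
Therefore
$$d'\log\beta=4\,d\log\mu+x\Lambda_x\,d\log(r/\mu)+\Lambda_S\,dS. \tag{20}$$

Evaluate this at $(r,m,\phi)=(1,1,\pi/4)$. There the three forms $d\log\mu$, $d\log(r/\mu)$, $dS$ are a basis. Also $S=\frac12$, and $P=2+\frac12(2-x)^2$ has no real zero. As rational functions of $x$, the coefficient $x\Lambda_x$ has a pole at $2$, while $\Lambda_S$ is regular at $2$ and has a pole at $4$. So the functions $4$, $x\Lambda_x$, $\Lambda_S$ are linearly independent on every interval.

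By (15), $0<\beta_\perp<\beta$ for small $x>0$. We can therefore choose three such values of $x$ at which the covectors (20) are independent. Let $\chi_1,\chi_2,\chi_3>0$ be the corresponding values of $\chi$.

For $h_0>0$, put $N_k=\lfloor\chi_k/(6\pi h_0)\rfloor$. Then $6\pi N_kh_0\to\chi_k$ as $h_0\to0$. Fix $h_0$ small. By Lemma 7, the equations
$$\chi=6\pi N_kh,\qquad k=1,2,3,$$
define three families of switching arcs, parametrized by $(r,m,\phi,h)$ near $(1,1,\pi/4,h_0)$. By continuity, they satisfy $0<\beta_\perp<\beta$, and their three covectors $d'\beta$ are independent. On each family, fixing $h$ fixes $\chi$. So $d'\beta$ is the differential of the largest twist along that family at fixed $h$.

For $\varepsilon=0$, the map $(\xi,\eta)\mapsto(-\xi,-\eta)$ sends solutions to solutions, reverses the sign of $h$ and preserves twists. This gives the same configuration with $h<0$.

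Lemma 5 extends the three families to a common open set $O$ and to small $\varepsilon$. By local uniqueness, they are equivariant under rotations close to the identity. The largest twist is a simple eigenvalue, so it is analytic. Properties 1 and 3 are open conditions, so they persist. ∎

## 5. Proofs of the theorems

For $c>0$, the symplectic scaling
$$(q,v,\xi,\eta)\mapsto(c^2q,\ c^{-1}v,\ c^{-2}\xi,\ c\eta)$$
preserves $J$. It pulls $H$ back to $c^{-3}$ times the Hamiltonian (1) with thrust $c^4\varepsilon$ and force
$$-q/|q|^3+c^4g_0(c^2q)+c^3g_1(c^2q)v. \tag{21}$$

### Proof of Theorem 2

The force (21) and the thrust $c^4\varepsilon$ are analytic in $c$. At $c=0$ they give the Kepler problem with zero thrust. By Proposition 8 and Lemma 5, for small $c>0$ the scaled system has nondegenerate switching arcs with either sign of $H$.

By Proposition 4, every meromorphic first integral is invariant under the germs $M_1,M_2$ of such an arc. Lemma 6(a) now gives the result. ∎

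### Proof of Theorem 1

By scaling, we may assume that $\varepsilon>0$ is small enough for Proposition 8. Choose a sign with $\mathcal P_\pm\subset\mathcal U$. Let $Y_1,Y_2,Y_3$ be the manifolds of Section 3 for the three families, shrinking $O$ if necessary.

Let $F$ be a meromorphic first integral on $\mathcal U$. By Proposition 4 and Lemma 6(b), $F$ is analytic at every point of an open dense subset of each $Y_k$.

**Step 1: the trace of $F$ on the switching set.** Let $\mathcal N$ be the set of pairs $(t,w)$ with $t>0$, $w\in Z$ and $\pm h>0$, such that $\gamma^+(\cdot,w)$ is defined and stays in $\mathcal P$ on $(0,t]$. This is a connected manifold.

The pairs $(t,w)$ for which $F$ is not analytic at $\gamma^+(t,w)$ form an analytic subset of $\mathcal N$. We have just seen that this subset is proper. Hence $F\circ\gamma^+$ is meromorphic on $\mathcal N$.

This function is independent of $t$. By (10), it is also constant along the fibres of $\operatorname{pr}$, which are connected. So there is a single meromorphic function $f(q,\xi,h)$ such that
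$$F(\gamma^+(t,w))=f(\operatorname{pr}w).$$

**Step 2: $f$ commutes with the twists.** At points $\gamma^+(t,w)$ where $F$ is analytic, (10) shows that $X_F=\gamma^+_*X$ for a vector $X$ tangent to $\mathcal N$. By (5),
$$(dq\wedge d\xi+dt\wedge dh)(X,\cdot)=df .$$
Thus the $(q,\xi,h)$-components of $X$ are $(f_\xi,-f_q,0)$.

Now work near a point of $Y_k$ where $F$ is analytic. By (10) at both ends of the arc, and by (11), the field $X_F$ is tangent to $Y_k$. The maps $M_1,M_2$ are symplectic and preserve $F$, so they commute with the local flow of $X_F$. This flow therefore conjugates the operators (12) at different points of each of its orbits in $Y_k$. In particular, it preserves the largest twist. Hence
$$\{\beta_k,f\}=0\quad\text{on }O,\qquad k=1,2,3, \tag{22}$$
where the bracket is taken in $(q,\xi)$ with $h$ as a parameter.

**Step 3: $f$ depends only on $h$ and $q\wedge\xi$.** For $n\in\{2,3\}$, the map
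$$O\to\mathbb R\times\Lambda^2\mathbb R^n,\qquad(q,\xi,h)\mapsto(h,q\wedge\xi)$$
is a submersion with three-dimensional fibres. The Hamiltonian vector fields of $\beta_1,\beta_2,\beta_3$ are tangent to these fibres, because the $\beta_k$ are rotation invariant. They are independent, so they span the tangent spaces to the fibres. By (22), near a generic point of $O$ we have
$$f=\Phi_0(h,q\wedge\xi)$$
with $\Phi_0$ analytic.

**Step 4: from $Y_1$ to an open set.** Along $\gamma^+(\cdot,w)$, the integrals $H$ and $J$ equal the values of $h$ and $q\wedge\xi$ at $w$. So at a generic point of $Y_1$, the germ
$$F-\Phi_0(H,J)$$
is analytic and vanishes on $Y_1$. It is invariant under $M_1$ and $M_2$, since $F$, $H$ and $J$ are. By Lemma 6(b), it is zero.

The set $\mathcal U$ is connected. Indeed, its dense subset $\{v\neq0\}$ fibres over the connected set $(\mathbb R^n\setminus\{0\})^3$ of triples $(q,v,\eta)$, and each fibre is a half-space or all of $\mathbb R^n$. The identity theorem gives
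$$dF\wedge dH\wedge\bigwedge_{k<l}dJ_{kl}=0\quad\text{on }\mathcal U. \tag{23}$$

**Step 5: a global function $\Phi$.** Let $\mathcal U'\subset\mathcal U$ be defined by $q\cdot v>0$ and $q\wedge\eta\ne0$. For $n=2$, require $q\wedge\eta>0$. Let $\tilde v$ be the orthogonal projection of $v$ onto the span of $q$ and $\eta$. The triples $(q,\eta,\tilde v)$ form a connected manifold $\mathcal W$.

Such a triple, together with arbitrary values of $H$ and $J$, determines a unique point, as follows.

- For $n=3$, the relation $q\wedge J=q\wedge v\wedge\eta$ determines $v-\tilde v$. For $n=2$, we have $v=\tilde v$.
- The relation $q\wedge\xi=J-v\wedge\eta$ then determines $\xi$ modulo $\mathbb Rq$.
- The value of $H$ determines the remaining component of $\xi$, because $q\cdot v\neq0$.

This gives an analytic diffeomorphism $\mathcal U'\cong\mathcal W\times H(\mathcal U)\times\Lambda^2\mathbb R^n$. By (23), $F$ does not depend on the first factor. So $F=\Phi(H,J)$ on $\mathcal U'$, where $\Phi$ is meromorphic, and analytic if $F$ is. The identity theorem extends this equality to $\mathcal U$. ∎

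### Proof of the Corollary

The flow commutes with positive dilations of $(\xi,\eta)$, and both $H$ and $J$ are homogeneous of degree one under them. A meromorphic integral on $\{H=h\}$, $h\ne0$, therefore extends to a dilation-invariant integral on $\mathcal P_+$ or $\mathcal P_-$. By Theorem 1, this extension is a meromorphic function of $J/H$. This proves the first statement.

The manifold $\mathcal M$ is connected, and it contains $\mathcal P$ as a totally real submanifold of maximal dimension. Let $F$ be a meromorphic integral on $\mathcal M$, and apply Theorem 1 to the real and imaginary parts of $F|_{\mathcal P}$. This gives (23) along $\mathcal P$, and hence on $\mathcal M$. ∎

## 6. Proof of Proposition 3

By scaling, take $\varepsilon=1$. Let $e_1,e_2$ be orthonormal. Consider initial data within distance $\delta$ of
$$z_0=(Re_2,\,0,\,-e_1,\,e_2),\qquad R>1.$$
We have $H(z_0)=1-R^{-2}>0$. Without gravity, the solution from $z_0$ would be
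$$\eta^0(t)=te_1+e_2,\qquad q^0(t)=Re_2+\int_0^t(t-s)\frac{se_1+e_2}{\sqrt{1+s^2}}\,ds .$$
The second component of $q^0$ is at least $R$, and the first grows quadratically in modulus. So $|q^0(t)|\ge3c(R+t^2)$ for all $t$, with an absolute constant $c>0$.

For the true solution, $\ddot\eta=g_q\eta$. As long as $|q|\ge c(R+t^2)$, we have
$$|g|=O(R^{-2}),\qquad \int(1+|t|)\,\|g_q\|\,dt=O(R^{-2}).$$
Put $\delta'=\delta+R^{-2}$. Gronwall's inequality gives $|\eta-\eta^0|\le C\delta'(1+|t|)$, with $C$ independent of $R$ and $\delta$. For small $\delta'$, it follows that $\eta$ stays away from $0$, and that the two thrust directions differ by $O(\delta')$. Hence $|q-q^0|\le C\delta'(1+t^2)$, which gives $|q|\ge2c(R+t^2)$.

So, for $R$ large and $\delta$ small, all these solutions exist in $\mathcal P$ for all time and tend to infinity uniformly as $t\to\pm\infty$. In particular, they are not periodic, and they can return near $z_0$ only within a bounded time.

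For a sufficiently small disc $\Delta$ transverse to the flow at $z_0$, the flow therefore embeds $\mathbb R\times\Delta$ as an open subset of $\mathcal P$. The orbits through any compact subset of $\Delta$ form a closed set. Thus every function in $C_c^\infty(\Delta)$ extends to a smooth first integral on $\mathcal P$, constant along these orbits and zero elsewhere. Since $\dim\Delta=4n-1$, the proposition follows. ∎
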